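\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Kc}{\mathcal K^{\rm cr}}
\newcommand{\tc}{\tau_{\rm cr}}
\newcommand{\KP}{K_n^{\rm PE}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp threshold and critical limits for the propagation\\ of singular behavior in perturbed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

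\begin{document}
\maketitle

\begin{abstract}
Let $M$ be drawn from a unitary ensemble whose limiting density has a singular interior or edge point, and let $H$ be an independent GUE matrix. Claeys, Kuijlaars, Liechty and Wang proved that $M+\sqrt\tau H$ has the same local statistics at the singular point as $M$, for each fixed $\tau$ below a critical value. We let $\tau$ depend on the matrix size and give a necessary and sufficient condition for this propagation. We also find what replaces it, for every singular exponent and every rate at which $\tau$ tends to the critical value, from either side. In the critical window the limit is the Airy kernel, the Pearcey kernel, or a double integral transform of a Painlev\'e model function. The threshold and the critical limits are unchanged if $H$ is replaced by a real or complex Wigner matrix. Finally, we prove that individual eigenvalue paths fluctuate as independent Brownian bridges, for general initial data.
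\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

We consider the $n\times n$ random matrix
\begin{equation}\label{X}
X=M+\sqrt\tau H,
\end{equation}
where $M$ and $H$ are independent Hermitian matrices with densities proportional to $e^{-n\Tr V(M)}$ and $e^{-\frac n2\Tr H^2}$. For special potentials $V$, the limiting eigenvalue density of $M$ vanishes to order $\kappa=2k$ at an interior point, or to order $\kappa=2k+\frac12$ at an edge, with $k\ge1$. The eigenvalues near such a point are described by a kernel $\K_\kappa$ of Painlev\'e type.

The main result of Claeys, Kuijlaars, Liechty and Wang \cite[Theorem 1.8]{CKLW} says that $\K_\kappa$ also describes the eigenvalues of $X$, as long as $\tau$ is fixed and smaller than a critical value $\tc$. At $\tau=\tc$ they determine the macroscopic density only. The microscopic behavior at $\tc$ is known for the symmetric quartic potential \cite{DG}, and for certain initial spectra with $\kappa>2$ \cite{CNV,NV}; see Remark \ref{rem:crit}.

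We find exactly how close $\tau$ may come to $\tc$ before propagation fails (Theorem \ref{thm:main}). We then identify the local limit for all other sequences $\tau\to\tc$ (Theorems \ref{thm:crit} and \ref{thm:out}). The perturbation need not be Gaussian (Theorem \ref{thm:wig}). Lastly we prove a pathwise form of propagation, which needs no invariance of $M$ and confirms a prediction of \cite{CKLW} (Theorem \ref{thm:bb}).

\subsection{Unitary ensembles}

Our hypothesis on $V$ is that of \cite[Theorem 1.8]{CKLW}.

\begin{assumption}\label{ass:V}
$V$ is real analytic on $\R$ and $V(x)/\log(1+|x|)\to+\infty$ as $x\to\pm\infty$. Near a point $x^*$, the equilibrium measure $\mu_0$ has the density
\[
\psi_0(x^*+s)=c_0^{\kappa+1}|s|^\kappa h(s)\,1_J(s),
\]
with $c_0>0$, $h$ analytic and $h(0)=1$. For some integer $k\ge1$, either $\kappa=2k$ and $J=\R$ (interior point), or $\kappa=2k+\frac12$ and $J=(-\infty,0]$ (edge point).
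\end{assumption}

Replacing $M$ by $c_0(M-x^*)$ and $\tau$ by $c_0^2\tau$, we assume throughout that $x^*=0$ and $c_0=1$. The parameter $\tau>0$ may depend on $n$. Put
\begin{equation}\label{const}
\gamma=\frac1{\kappa+1},\quad \tc=-\frac2{V''(0)},\quad x_\tau^*=\frac\tau2V'(0),\quad \delta=\frac1\tau-\frac1{\tc},
\end{equation}
and $a=V'''(0)/4$, $b=-V''''(0)/12$. By \cite[Lemma 1.6]{CKLW},
\begin{equation}\label{mom}
V^{(l)}(0)=-2(l-1)!\int s^{-l}\,d\mu_0(s),\qquad 1\le l\le 2k.
\end{equation}
Hence $\tc>0$, and $b>0$ if $\kappa\ge4$.

The kernel $\K_\kappa$ comes from a model Riemann--Hilbert problem, shown to be solvable in \cite[Section 5]{DKMVZ}. Let $\sigma_3=\operatorname{diag}(1,-1)$ and, for $\xi\in\C_\pm$,
\begin{align*}
\theta(\xi)&=\pm i\pi\gamma\,\xi^{\kappa+1},&\Psi_\infty(\xi)&=\mat1001\text{ in }\C_+,\ \mat0{-1}10\text{ in }\C_-&&\text{(interior point)},\\
\theta(\xi)&=\pi\gamma\,\xi^{\kappa+1},&\Psi_\infty(\xi)&=\xi^{-\sigma_3/4}\tfrac1{\sqrt2}\mat1ii1&&\text{(edge point)}.
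\end{align*}
Let $\mathcal L$ be the union of thin sectors around the half-lines of $J$, so that $\Re\theta<0$ in $\mathcal L\setminus\R$. The model function $\Psi$ is analytic in $\C\setminus\R$, is bounded on bounded sets, has determinant $1$, and satisfies $\Psi_+=\Psi_-\mat1101$ on $\R$. Moreover
\begin{equation}\label{Psi}
\Psi(\xi)=\Psi_\infty(\xi)\,(1+o(1))\,e^{-\theta(\xi)\sigma_3}\mat10{\pm1_{\mathcal L}(\xi)}1\qquad\text{uniformly as $\xi\to\infty$ in $\C_\pm$}.
\end{equation}
If $K_n^M$ is the usual symmetric correlation kernel of $M$, then by \cite[Proposition 1.7]{CKLW}
\begin{equation}\label{Kk}
n^{-\gamma}K_n^M(n^{-\gamma}\xi,n^{-\gamma}\eta)\to\K_\kappa(\xi,\eta)=\frac{[\Psi(\eta)^{-1}\Psi(\xi)]_{21}}{2\pi i(\xi-\eta)}
\end{equation}
locally uniformly on $\C^2$. For $\kappa=2$, $\Psi$ is associated with the Hastings--McLeod solution of Painlev\'e II \cite{BI,CK}. For $\kappa=5/2$ it is associated with the second member of the Painlev\'e I hierarchy \cite{CV}.

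There are three cases. Each has a function $F$ that is homogeneous of some degree $m\le\kappa+1$:
\begin{center}
\begin{tabular}{llll}
Case I:&$\kappa=2$, or $\kappa=\frac52$ and $a=0$;&$m=\kappa+1$,&$F(\xi)=\frac a3\xi^3-\theta(\xi)$;\\[2pt]
Case II:&$\kappa>2$ and $a\ne0$;&$m=3$,&$F(\xi)=\frac a3\xi^3$;\\[2pt]
Case III:&$\kappa\ge4$ and $a=0$;&$m=4$,&$F(\xi)=-\frac b4\xi^4$.
\end{tabular}
\end{center}

The eigenvalues of $(X-x_\tau^*)/\tau$ form a determinantal process. We denote its kernel, given in \eqref{L} below, by $L_n$. We write $k_n\rightsquigarrow k$ if there are real functions $H_n$ such that $e^{H_n(v)-H_n(u)}k_n(u,v)\to k(u,v)$ locally uniformly. This implies convergence of all correlation functions, and convergence in distribution of the point processes. All results below also hold along subsequences of $n$.

\subsection{The exact range of propagation}

\begin{theorem}\label{thm:main}
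Let $0<\tau=\tau_n<\tc$ and $c_\tau=\tc/(\tc-\tau)$. The eigenvalues of $c_\tau n^\gamma(X-x_\tau^*)$ converge in distribution to the determinantal process with kernel $\K_\kappa$ if and only if
\begin{equation}\label{thr}
n^{(m-2)\gamma}(\tc-\tau_n)\to\infty .
\end{equation}
Under \eqref{thr} the kernels converge as well: $\delta n^{-\gamma}L_n(\delta n^{-\gamma}u,\delta n^{-\gamma}v)\rightsquigarrow\K_\kappa(u,v)$.
\end{theorem}

For fixed $\tau$ this is \cite[Theorem 1.8]{CKLW}. The threshold for $\tc-\tau$ is $n^{-\gamma}$ if $\kappa=2$ or $a\neq0$. If $a=0$, it is $n^{-3/7}$ for $\kappa=5/2$ and $n^{-2\gamma}$ for $\kappa\ge4$. Sufficiency is proved in Section \ref{sec:real} and necessity in Section \ref{sec:nec}.

\subsection{Critical perturbations}

Let $\alpha=0$ in Cases I and III. In Case II let $\alpha$ be a small fixed angle with $a\alpha<0$. Let $\Sigma$ consist of the two rays of argument $\pm(\frac\pi2+\alpha)$, oriented upwards. Let $\Gamma$ consist of the four rays of argument $\pm(\frac\pi6+\alpha)$ and $\pm(\frac{5\pi}6+\alpha)$, oriented from right to left in $\C_+$ and from left to right in $\C_-$.

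\begin{theorem}\label{thm:crit}
Suppose that $n^{1-2/m}\delta\to s\in\R$. Then, locally uniformly in $u,v\in\R$,
\begin{equation}\label{Kcr}
n^{\frac1m-1}L_n\big(n^{\frac1m-1}u,n^{\frac1m-1}v\big)\to\Kc(u,v):=\frac1{(2\pi i)^2}\int_\Sigma d\xi\int_\Gamma d\eta\,\frac{\mathcal G(\xi,\eta)}{\xi-\eta}\,e^{\frac s2(\xi^2-\eta^2)-u\xi+v\eta},
\end{equation}
where
\[
\mathcal G(\xi,\eta)=\begin{cases}[\Psi(\xi)^{-1}\Psi(\eta)]_{22}\;e^{\frac a3(\xi^3-\eta^3)}&\text{in Case I},\\ e^{F(\xi)-F(\eta)}&\text{in Cases II and III}.\end{cases}
\]
\end{theorem}

In Case II the limit is, up to conjugation, the Airy kernel in the variable $a^{-1/3}(u+\frac{s^2}{4a})$. In Case III it is the Pearcey kernel in the variable $b^{-1/4}u$. The proof is in Section \ref{sec:crit}.

\begin{remark}\label{rem:crit}
(i) For $V(x)=x^4/4-x^2$, the matrix $X$ belongs to the quartic/quadratic two-matrix model. Its critical kernel was found by Duits and Geudens \cite{DG} from a $4\times4$ Riemann--Hilbert problem, and was expressed by contour integrals of $\Psi$ by Liechty and Wang \cite{LW}. Duits \cite[Section 5]{D} proposed the critical analysis of \eqref{X} at general singular interior points as an open problem. Theorem \ref{thm:crit} settles it for $V$ independent of $n$. In particular, the limit in the quartic case is shared by all potentials with $\kappa=2$ and $a=0$.

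(ii) The dichotomy between Cases II and III is due to Claeys, Neuschel and Venker \cite{CNV}. They treat deterministic $M$ whose distribution function is within $O(1/n)$ of its limit and which has no eigenvalue within $cn^{-\gamma}$ of $x^*$. Neuschel and Venker \cite{NV} assume instead that $\frac1n\Tr|M-x^*|^{-5}$ is bounded, and center by quantities that depend on $M$. Neither paper covers Case I, where the microscopic structure of $M$ survives in the limit.
\end{remark}

\subsection{Outside the critical window}

Write $\K^{\sin}(u,v)=\frac{\sin\pi(u-v)}{\pi(u-v)}$.

\begin{theorem}\label{thm:out}
Let $r=r_n\to0$ satisfy $nr^m\to\infty$ and $\delta r^{2-m}\to s\in\R$. Put $P(\xi)=s\xi+F'(\xi)$.
\begin{enumerate}
\item[(a)] Suppose that $\omega\in\C_+$ and that $t=P(\omega)$ is real. Then, with $\rho_n=nr\Im\omega/\pi$,
\begin{equation}\label{sine}
\frac1{\rho_n}L_n\Big(tr^{m-1}+\frac u{\rho_n},\,tr^{m-1}+\frac v{\rho_n}\Big)\rightsquigarrow\K^{\sin}(u,v).
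\end{equation}
\end{enumerate}
In Cases II and III, let $I$ be the interval $\{\xi\in\R:P'(\xi)>0\}$ and suppose that $n^\gamma r\to\lambda\in[0,\infty]$.
\begin{enumerate}
\item[(b)] If $\lambda<\infty$, then for $\xi,\eta\in I$,
\begin{equation}\label{fold}
r^{m-1}L_n\big(r^{m-1}P(\xi),r^{m-1}P(\eta)\big)\rightsquigarrow\frac{\lambda\K_\kappa(\lambda\xi,\lambda\eta)}{\sqrt{P'(\xi)P'(\eta)}}.
\end{equation}
\item[(c)] Let $\lambda=\infty$ and $\xi_0\in I\setminus\{0\}$. If $\xi_0\in J$, then \eqref{sine} holds with $t=P(\xi_0)$ and $\rho_n=nr^{\kappa+2-m}|\xi_0|^\kappa/P'(\xi_0)$. If $\xi_0\notin J$, then \eqref{fold} holds near $\xi_0$ with limit $0$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:out}. For $\lambda=1$, the limit in (b) is the $\K_\kappa$ process restricted to $I$ and mapped by the polynomial $P$. For example, in Case II at $\tau=\tc$, the points $\xi_j$ of that process with $a\xi_j>0$ survive at the positions $a\xi_j^2$, on the scale $n^{-2\gamma}$.

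Together the three theorems give the behavior at $x_\tau^*$ for every sequence with $\limsup\tau_n\le\tc$, after passing to a subsequence. Outside the ranges of Theorems \ref{thm:main} and \ref{thm:crit}, take $r=|\delta|^{1/(m-2)}$ and $s=\pm1$. For $s=1$, the zero $0$ of $P$ lies in $I$. For $s=-1$, $P$ has a zero in $\C_+$ in Cases I and III, and the zero $1/a\in I$ in Case II. Put $\delta_1=n^{-(m-2)\gamma}$ and $\delta_2=n^{-(m-2)/m}$; these coincide in Case I.
\begin{center}
\begin{tabular}{c|ccc}
&Case I&Case II&Case III\\\hline
$\delta\gg\delta_1$&$\K_\kappa$&$\K_\kappa$&$\K_\kappa$\\
$\delta\asymp\delta_1$&$\Kc$&image of $\K_\kappa$&image of $\K_\kappa$\\
$\delta_2\ll\delta\ll\delta_1$&--&gap&gap\\
$\delta=O(\delta_2)$&$\Kc$&Airy&Pearcey\\
$\delta_2\ll-\delta\ll\delta_1$&--&gap&sine\\
$-\delta\asymp\delta_1$&$\Kc$&image of $\K_\kappa$&sine\\
$\delta_1\ll-\delta\ll1$&sine&sine if $1/a\in J$, otherwise gap&sine
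\end{tabular}
\end{center}

\begin{remark}
In Case I, let $\omega_\pm\in\C_+$ solve $F'(\omega_\pm)=\pm1$. Then
\[
\Kc(u,u)\sim\pi^{-1}\Im\omega_\pm\,|u|^{1/\kappa}\qquad\text{as }u\to\pm\infty.
\]
Indeed, given $u_j\to\pm\infty$, choose $n_j$ so large that the error in \eqref{Kcr} at $(u_j,u_j)$ and the number $r=n_j^{-1/m}|u_j|^{1/\kappa}$ both tend to $0$, and apply Theorem \ref{thm:out}(a). For $\kappa=2$ the ratio of the two constants is $\tan(\frac12\arg(a+i\pi))$, so different values of $a$ give different processes. For $\kappa=5/2$ the density grows with exponent $2/5$. This case was left aside in \cite[Remark 1.5]{CKLW} even at the macroscopic level.
\end{remark}

\subsection{Non-Gaussian perturbations}

Let $\mathfrak q_j$ be the $j/n$-quantile of the semicircle law on $[-2,2]$.

\begin{assumption}\label{ass:W}
$W=W_n$ is Hermitian and independent of $M$. For every $\varepsilon>0$, its eigenvalues $w_1\le\dots\le w_n$ satisfy $\sum_j(w_j-\mathfrak q_j)^2\le n^{-1+\varepsilon}$ with probability tending to $1$.
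\end{assumption}

This holds for real and complex Wigner matrices, that is, when the entries of $\sqrt nW$ on and above the diagonal are independent and centered, with variance $1$ and uniformly subexponential tails. Indeed, the rigidity theorem of Erd\H os, Yau and Yin \cite{EYY} gives $|w_j-\mathfrak q_j|\le n^{-2/3+\varepsilon}\min(j,n+1-j)^{-1/3}$ for all $j$, with probability tending to $1$.

\begin{theorem}\label{thm:wig}
Let $W$ satisfy Assumption \ref{ass:W}. As statements about convergence in distribution of point processes, Theorems \ref{thm:main} and \ref{thm:crit} hold for $M+\sqrt\tau W$. So does Theorem \ref{thm:out}, provided that $r\le n^{-\varepsilon}$ for some $\varepsilon>0$.
\end{theorem}

Universality theorems for deformed Wigner matrices, such as \cite{EKS}, concern square root edges and cubic root cusps, where no trace of the individual eigenvalues of $M$ remains. Our proof, in Section \ref{sec:wig}, instead uses the Haar distributed eigenvectors of $M$ to couple the two spectra on every scale above $n^{-1+\varepsilon}$. It does not reach the scale $1/n$, which is the reason for the condition on $r$.

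\subsection{Nonintersecting Brownian paths}

For $\beta\ge1$ and $\sigma=\sqrt{2/(\beta n)}$, consider Dyson's Brownian motion
\begin{equation}\label{DBM}
dx_j=\sigma\,dB_j+\frac1n\sum_{k\ne j}\frac{d\tau}{x_j-x_k},\qquad j=1,\dots,n.
\end{equation}
The initial points are distinct and independent of the Brownian motions $B_j$. For $\beta=2$, and started from the eigenvalues of $M$, it gives the eigenvalues of \eqref{X} at time $\tau$ \cite[Section 4.3]{AGZ}. Let $j$ be an index determined by the initial points, and put $S_l(\tau)=\frac1n\sum_{k\ne j}(x_j(\tau)-x_k(\tau))^{-l}$. The symbols $o_P$ and $O_P$ denote bounds in probability.

\begin{theorem}\label{thm:bb}
Let $\tau_*>0$. The following hold uniformly for $\tau$ in compact subsets of $[0,\tau_*)$.
\begin{enumerate}
\item[(a)] If $S_2(0)\to1/\tau_*$ and $\sqrt n\min_{k\ne j}|x_j(0)-x_k(0)|\to\infty$ in probability, then
\begin{equation}\label{bb}
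x_j(\tau)=x_j(0)+\tau S_1(0)+\sigma\int_0^\tau\frac{\tau_*-\tau}{\tau_*-t}\,dB_j(t)+o_P(\sigma).
\end{equation}
\item[(b)] Let $\sqrt n\,r_n\to\infty$. Suppose that the points $x_k(0)/r_n$ converge in distribution to a simple point process, and that $\frac1n\sum_k(x_k(0)^2+r_n^2)^{-1}\to1/\tau_*$ in probability. If $x_j(0)=O_P(r_n)$, then
\[
x_j(\tau)=\tau v_n+\Big(1-\frac\tau{\tau_*}\Big)x_j(0)+o_P(r_n),\qquad v_n=-\frac1n\sum_k\frac{x_k(0)}{x_k(0)^2+r_n^2}.
\]
\item[(c)] Let the initial points be the eigenvalues of $M$ under Assumption \ref{ass:V}. If $x_j(0)=O_P(n^{-\gamma})$, then \eqref{bb} holds with $\tau_*=\tc$ and with $\frac12V'(x_j(0))$ in place of $S_1(0)$.
\end{enumerate}
\end{theorem}

The stochastic integrals in \eqref{bb} are standard Brownian bridges on $[0,\tau_*]$, independent for different $j$. The paths in \cite{CKLW} are $(1-t)x_j(\frac t{1-t})$, and this transformation takes a bridge on $[0,\tc]$ to a bridge on $[0,\frac{\tc}{1+\tc}]$. So (c) proves the approximation suggested for $\kappa<3$ in \cite[Remark 1.14]{CKLW}, and gives the centering for all $\kappa$. The same linear contraction and finite lifetime occur in the work of Assiotis and Li \cite{AL}, where the initial spacings are of order $n^{-1/2}$ in our units. The proof is in Section \ref{sec:bb}.

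\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

\subsection{The double integral formula}

Let $p_0,p_1,\dots$ be the orthonormal polynomials for $e^{-nV}$, and let
\[
\KP(z,w)=e^{-nV(w)}\sum_{j<n}p_j(z)p_j(w)=K_n^M(z,w)e^{\frac n2(V(z)-V(w))}.
\]
By \cite[Theorem 2.3]{CKW}, the eigenvalues of $X$ are determinantal with kernel
\[
\frac n{2\pi i\tau}\int_{i\R}dz\int_\R dw\,\KP(z,w)\,e^{\frac n{2\tau}((z-x)^2-(w-y)^2)}.
\]
Put
\[
T(z)=\tfrac12V'(0)z+\tfrac14V''(0)z^2,\qquad U(z)=\tfrac12(V(z)-V(0))-T(z)=\tfrac a3z^3-\tfrac b4z^4+O(z^5).
\]
Substitute $x=x_\tau^*+\tau p$ and $y=x_\tau^*+\tau q$, and remove the factor $e^{n(x^2-y^2)/2\tau}$. This gives
\begin{equation}\label{L}
L_n(p,q)=\frac n{2\pi i}\int_{i\R}dz\int_\R dw\,\KP(z,w)e^{-n(T(z)-T(w))}\,e^{n(\frac\delta2(z^2-w^2)-pz+qw)}.
\end{equation}
In $z$ the integrand is a polynomial times a Gaussian. So $i\R$ can be replaced by any contour that agrees with $\Sigma$ outside a bounded set. To move the $w$-contour we follow \cite[Section 4.3]{CKLW} and define, for $w\notin\R$,
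\begin{equation}\label{E}
E_n(z,w)=\Big(1+(z-w)\int_\R\frac{\KP(z,s)}{w-s}\,ds\Big)e^{-n(T(z)-T(w))}.
\end{equation}
Let $\mathcal D$ be an open set whose positively oriented boundary is piecewise smooth, is transversal to $\R$, and agrees with $\Gamma$ outside a bounded set. For $\varphi(w)=e^{-n(\delta w^2/2-qw)}$ and $z\notin\partial\mathcal D$, Cauchy's formula gives
\begin{equation}\label{move}
\int_{\R\cap\mathcal D}\KP(z,w)e^{-n(T(z)-T(w))}\varphi(w)\,dw=\frac1{2\pi i}\int_{\partial\mathcal D}\frac{E_n(z,w)}{z-w}\varphi(w)\,dw+1_{\mathcal D}(z)\varphi(z).
\end{equation}

\subsection{Preliminary estimates}

For $z\notin\R$ let
\[
f(z)=\int\Big[\log\Big(1-\frac zs\Big)+\frac zs+\frac{z^2}{2s^2}\Big]d\mu_0(s).
\]
By \eqref{mom} and the Euler--Lagrange equation, $f_\pm'=U'\mp i\pi\psi_0$ on the support of $\mu_0$. Hence near $0$
\begin{equation}\label{f}
f(z)=U(z)-\theta(\zeta(z)),
\end{equation}
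where $\zeta(z)=z+O(z^2)$ is analytic and real on $\R$. In particular $r^{-m}f(r\xi)\to F(\xi)$ as $r\to0$, uniformly for bounded $\xi$.

The rays of argument $\pm\pi/6$ and $\pm5\pi/6$ were introduced in \cite[Lemma 4.4]{CKLW}. We need a quantitative version of that lemma.

\begin{lemma}\label{lem:rays}
There is $c>0$ such that $-\Re f$ on $\Sigma$ and $\Re f$ on $\Gamma$ are at least $c\min(|z|^m,|z|^2)$.
\end{lemma}

\begin{proof}
First take $\alpha=0$. For $v=\varrho e^{i\vartheta}$,
\[
\frac\partial{\partial\varrho}\Re\Big[\log(1-v)+v+\frac{v^2}2\Big]=\frac{\varrho^2(\varrho\cos2\vartheta-\cos3\vartheta)}{|1-v|^2}.
\]
For $v=z/s$ we have $\cos3\vartheta=0$, while $\cos2\vartheta$ equals $-1$ on $\Sigma$ and $\frac12$ on $\Gamma$. So $\Re f$ has the stated sign, and $|\Re f(z)|\ge c\int\min(|z/s|^4,|z/s|^2)\,d\mu_0(s)$. Since $\mu_0$ has compact support, this is at least $c\min(|z|^4,|z|^2)$. For $|z|\le1$ it is also at least $c\mu_0([-|z|,|z|])\ge c|z|^{\kappa+1}$. This proves the lemma in Cases I and III.

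In Case II, \eqref{f} gives $\partial_\vartheta\Re f(\varrho e^{i\vartheta})=-a\varrho^3\sin3\vartheta+o(\varrho^3)$ as $\varrho\to0$. At $\vartheta=\frac\pi6,\frac\pi2,\frac{5\pi}6$ we have $\sin3\vartheta=1,-1,1$. So there is $\varrho_0>0$ such that, for all small $\alpha$ with $a\alpha<0$, the rotation improves each inequality by $c|\alpha|\varrho^3$ for $\varrho\le\varrho_0$. For $\varrho\ge\varrho_0$ we have $|\partial_\vartheta\Re f|\le C\varrho^2$ near the rays, so a small rotation preserves the bound $c\varrho^2$.
\end{proof}

The next lemma is proved in Appendix \ref{app}. Part (a) sharpens \cite[Lemma 4.2]{CKLW}, which loses a factor $n^\gamma$ at edge points.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(a)] There are $C,\varrho_1>0$ such that, for large $n$ and for $z,w$ in $\Omega=\{|z|\le\varrho_1\}\cup\{|\Im z|\ge|z|/4\}$,
\[
|E_n(z,w)|\le C(1+n^\gamma|z|+n^\gamma|w|)\,e^{n\Re(f(z)-f(w))}.
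\]
On $\R$ this holds for both boundary values.
\item[(b)] With $z=n^{-\gamma}\xi$ and $w=n^{-\gamma}\eta$, we have $E_n(z,w)e^{-n(U(z)-U(w))}\to[\Psi(\xi)^{-1}\Psi(\eta)]_{22}$ uniformly for bounded $\xi,\eta$.
\item[(c)] Let $r\to0$ and $n^\gamma r\to\infty$, and let $\xi,\eta$ lie in a small complex neighborhood of $\xi_0\in\R\setminus\{0\}$. If $\xi_0\notin J$, then $rK_n^M(r\xi,r\eta)\to0$ uniformly. If $\xi_0\in J$, then
\[
rK_n^M(r\xi,r\eta)=\frac{\sin(\chi_n(\xi)-\chi_n(\eta))}{\pi(\xi-\eta)}+\sum_{y,y'=\pm1}k_{n,y,y'}(\xi,\eta)\,e^{iy\chi_n(\xi)-iy'\chi_n(\eta)}.
\]
Here $\chi_n(\xi)$ is the analytic continuation of $\pi n\int_0^{r\xi}\psi_0$, and the $k_{n,y,y'}$ are analytic and uniformly bounded.
\end{enumerate}
\end{lemma}

\subsection{Passage to the limit}

Apply \eqref{move} with $\partial\mathcal D=\Gamma$ and $z\in\Sigma$. Put $r=n^{-1/m}$, $z=r\xi$ and $w=r\eta$. The left side of \eqref{Kcr} becomes
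\[
\frac1{(2\pi i)^2}\int_\Sigma d\xi\int_\Gamma d\eta\,\frac{E_n(r\xi,r\eta)}{\xi-\eta}\,e^{\frac{s+o(1)}2(\xi^2-\eta^2)-u\xi+v\eta}.
\]
In Case I we have $r=n^{-\gamma}$ and $nU(r\xi)\to a\xi^3/3$. In Cases II and III we have $n^\gamma r\to0$ and $nU(r\xi)\to F(\xi)$, and $[\Psi(\xi')^{-1}\Psi(\eta')]_{22}\to1$ as $\xi',\eta'\to0$. In all cases, Lemma \ref{lem:E}(b) gives $E_n(r\xi,r\eta)\to\mathcal G(\xi,\eta)$.

Since $n^\gamma r\le1$ and $nr^2\to\infty$, Lemmas \ref{lem:rays} and \ref{lem:E}(a) show that, for any $A$ and all large $n$,
\begin{equation}\label{dom}
|E_n(r\xi,r\eta)|\le C(1+|\xi|+|\eta|)\,e^{-c\min(|\xi|^m,A|\xi|^2)-c\min(|\eta|^m,A|\eta|^2)}
\end{equation}
on $\Sigma\times\Gamma$. Take $cA>|s|+1$. The factor $|\xi-\eta|^{-1}\le C(|\xi|+|\eta|)^{-1}$ is integrable at the origin, and dominated convergence proves the theorem. \qed

\section{Proofs of Theorem \ref{thm:out} and of sufficiency in Theorem \ref{thm:main}}\label{sec:out}

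\subsection{Preliminaries}\label{sec:prel}

We treat the two theorems together, with a scale $r$, a large parameter $N$ and a limiting phase $\Phi$:
\begin{align*}
&r=n^{-\gamma},&&N=n\delta r^2,&&\Phi(\xi)=\xi^2/2&&\text{for Theorem \ref{thm:main} under \eqref{thr}},\\
&r\text{ as given},&&N=nr^m,&&\Phi(\xi)=s\xi^2/2+F(\xi)&&\text{for Theorem \ref{thm:out}}.
\end{align*}
Condition \eqref{thr} is equivalent to $\delta r^{2-m}\to\infty$, so in the first line $N\gg nr^m\ge1$. In both lines $N\to\infty$ and $n^\gamma r\le N^\gamma$. Moreover
\[
\Phi_n(\xi):=\frac nN\Big(f(r\xi)+\frac\delta2r^2\xi^2\Big)\to\Phi(\xi)
\]
uniformly on bounded sets. We substitute $z=r\xi$ and $w=r\eta$. On $r^{-1}\Omega$, Lemma \ref{lem:E}(a) gives
\begin{equation}\label{bound}
\big|E_n(z,w)e^{\frac{n\delta}2(z^2-w^2)}\big|\le CN^\gamma(1+|\xi|+|\eta|)\,e^{N\Re(\Phi_n(\xi)-\Phi_n(\eta))}.
\end{equation}

The unbounded branches of the contours used below stay at bounded distance from the rays of $\Sigma$ or $\Gamma$. We always cut such a branch at a large radius $R$, join it to its ray by a segment of bounded length, and continue along the ray. For $u,v$ in a compact set, if $R$ and then $n$ are large, these segments and rays satisfy
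\begin{equation}\label{tails}
\Re(\Phi_n(\xi)-u\xi)\le-c|\xi|^2\quad\text{and}\quad\Re(\Phi_n(\eta)-v\eta)\ge c|\eta|^2,
\end{equation}
respectively, with $c$ independent of $R$. On the rays this follows from Lemma \ref{lem:rays}: for Theorem \ref{thm:main} the sign of $\Re f$ suffices, and for Theorem \ref{thm:out} we use $|\Re r^{-m}f(r\xi)|\ge c\min(|\xi|^m,r^{2-m}|\xi|^2)$. On the segments it follows from $\Phi_n\to\Phi$, because the leading homogeneous term of $\Phi$ has real part of the required strict sign on the rays. By \eqref{bound} and \eqref{tails}, these parts contribute exponentially little in $N$, relative to the saddle points, once $R$ is large.

\subsection{Complex saddle points: proof of Theorem \ref{thm:out}(a)}

Let $\phi(\xi)=\Phi(\xi)-t\xi$ on $\C_+$, and write $\phi'(\xi)=(\xi-\omega)(\xi-\bar\omega)Q(\xi)$. In the coordinates $\xi=\Re\omega+x+iy$, consider
\[
\Sigma^+=\{x=0,\ y\ge0\},\qquad\Gamma^+=\Big\{y=\sqrt{(\Im\omega)^2+x^2/3}\Big\}.
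\]
These curves cross at a right angle at $\omega$, and the hyperbola has asymptotic directions $\pi/6$ and $5\pi/6$. Direct differentiation gives
\begin{equation}\label{mono}
\frac{d\Re\phi}{dy}=\big(y^2-(\Im\omega)^2\big)\Im Q\ \text{ on }\Sigma^+,\qquad
\frac{d\Re\phi}{dx}=-\frac{2x}y\Big(y^2+\frac{x^2}9\Big)\Im Q\ \text{ on }\Gamma^+.
\end{equation}
In Case III, $Q(\xi)=-b(\xi-x_0)$ with $x_0$ real, so $\Im Q<0$ in $\C_+$. In Case I, $\Im Q(\xi)=-\pi|\xi|^\kappa1_J(\xi)/|\xi-\omega|^2$ on $\R$, and $Q(\xi)=O(|\xi|^{1/2})$ at infinity. So $\Im Q<0$ in $\C_+$ by the Phragm\'en--Lindel\"of principle. In both cases \eqref{mono} yields, on bounded parts of $\Sigma^+$ and $\Gamma^+$ respectively,
\begin{equation}\label{quad}
\Re(\phi(\xi)-\phi(\omega))\le-c|\xi-\omega|^2,\qquad\Re(\phi(\eta)-\phi(\omega))\ge c|\eta-\omega|^2.
\end{equation}

In Case II, $\Re(\phi(\xi)-\phi(\omega))=ax(x^2/3+(\Im\omega)^2-y^2)$ vanishes exactly on $\Sigma^+\cup\Gamma^+$. We rotate both curves about $\omega$ by the angle $\alpha$, and prolong $\Sigma^+$ to the real axis. Since $a\alpha<0$, each of the four arcs issuing from $\omega$ moves into the adjacent region of the required sign. Also $\Re(e^{2i\alpha}\phi''(\omega))=-2a\Im\omega\sin2\alpha>0$. So \eqref{quad} holds for the rotated curves.

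By Hurwitz's theorem, $\Phi_n(\xi)-t\xi$ has a critical point $\omega_n\to\omega$. Translate the curves by $\omega_n-\omega$ near $\omega$, and reconnect them. Then \eqref{quad} holds for this phase and $\omega_n$, with a smaller $c$. Treat the ends as in Section \ref{sec:prel}, and add the mirror images in $\C_-$.

Now apply \eqref{move}, with $r^{-1}\mathcal D$ the region between $\Gamma^+$ and its mirror image. The last term of \eqref{move} contributes to the left side of \eqref{sine} the amount
\[
\frac1{2i\Im\omega}\int_{\bar\omega_n}^{\omega_n}e^{\pi(v-u)\xi/\Im\omega}\,d\xi\to e^{\pi(v-u)\Re\omega/\Im\omega}\,\K^{\sin}(u,v).
\]
(This is how the sine kernel usually arises for the deformed GUE; see \cite{J,S}.) Let $d(\cdot)$ be the distance to $\{\omega_n,\bar\omega_n\}$. By \eqref{bound}, \eqref{tails} and \eqref{quad}, the double integral contributes at most
\[
CN^\gamma\iint\frac{e^{-cN(d(\xi)^2+d(\eta)^2)}}{|\xi-\eta|}\,|d\xi|\,|d\eta|=O(N^{\gamma-1/2}).
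\]
This tends to $0$ because $\gamma\le1/3$. \qed

\subsection{Real saddle points: Theorem \ref{thm:out}(b) and sufficiency in Theorem \ref{thm:main}}\label{sec:real}

Now $\Phi$ is a real polynomial. Let $I=\{\Phi''>0\}$, $u=\Phi'(\xi_0)$ and $v=\Phi'(\eta_0)$, with $\xi_0,\eta_0$ in a compact subset of $I$. In both theorems the kernel to be studied is
\[
\widetilde L_n(u,v)=\frac N{nr}L_n\Big(\frac N{nr}u,\frac N{nr}v\Big).
\]
For $x$ in a compact subset of $I$ we have
\begin{equation}\label{taylor}
\Re\big[\Phi(x+\xi)-\Phi(x)-\Phi'(x)\xi\big]\ \begin{cases}\le-c|\xi|^2,&\xi\in\Sigma,\\ \ge c|\xi|^2,&\xi\in\Gamma.\end{cases}
\end{equation}
Indeed, the quadratic Taylor term satisfies these bounds. In Case II the cubic term has the same sign because $a\alpha<0$. In Case III the cubic term is purely imaginary, and $-b\xi^4/4$ has the same sign.

Choose $[x_-,x_+]\subset I$ containing the allowed $\xi_0,\eta_0$ in its interior. We use the $\xi$-contour $\xi_0+\Sigma$. We keep the $\eta$-integral over $[x_-,x_+]$. By \eqref{move}, we move the rest onto the left half of $\Gamma$ translated to $x_-$, and the right half translated to $x_+$. These two wedges are at positive distance from the $\xi$-contour, so the last term of \eqref{move} is absent.

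By \eqref{taylor}, $\Re(\Phi(\xi)-u\xi)$ has its strict maximum at $\xi_0$. By convexity on $[x_-,x_+]$, and by \eqref{taylor} together with $\pm(\Phi'(x_\pm)-v)>0$, the function $\Re(\Phi(\eta)-v\eta)$ has its strict minimum at $\eta_0$. The bound \eqref{bound} also controls the integrand for real $w$, since
\[
E_{n,-}(z,w)-E_{n,+}(z,w)=2\pi i(z-w)\KP(z,w)e^{-n(T(z)-T(w))}.
\]
Therefore, up to an error $O(e^{N(\Phi(\xi_0)-u\xi_0-\Phi(\eta_0)+v\eta_0-c)})$, the kernel $\widetilde L_n(u,v)$ equals
\begin{equation}\label{loc}
\frac N{2\pi i}\iint rK_n^M(r\xi,r\eta)\,e^{N(\Phi_n^U(\xi)-u\xi)-N(\Phi_n^U(\eta)-v\eta)}\,d\eta\,d\xi .
\end{equation}
Here the integrals run over small fixed pieces of the contours around $\xi_0$ and $\eta_0$, and $\Phi_n^U$ is $\Phi_n$ with $U$ in place of $f$. This function is analytic and real on $\R$, and it also tends to $\Phi$.

We use Laplace's method in the following form. Let $\varphi_n,\tilde\varphi_n$ be analytic and tend uniformly to $\Phi$ near $\xi_0$ and $\eta_0$, and let $k_n$ be analytic and uniformly bounded near $(\xi_0,\eta_0)$. Let $C(u)$ and $\tilde C(v)$ be the values of $N(\varphi_n(\xi)-u\xi)$ and $N(\tilde\varphi_n(\eta)-v\eta)$ at their critical points near $\xi_0$ and $\eta_0$. Moving the contours by $o(1)$ through these points gives
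\begin{equation}\label{lap}
\frac N{2\pi i}\iint k_n\,e^{N(\varphi_n(\xi)-u\xi)-N(\tilde\varphi_n(\eta)-v\eta)}\,d\eta\,d\xi=e^{C(u)-\tilde C(v)}\Big(\frac{k_n(\xi_0,\eta_0)}{\sqrt{\Phi''(\xi_0)\Phi''(\eta_0)}}+o(1)\Big),
\end{equation}
uniformly in $\xi_0,\eta_0$. As $C(u)/N\to\Phi(\xi_0)-u\xi_0$, and likewise for $\tilde C$, the error made in \eqref{loc} is absorbed by the term $o(1)$.

If $n^\gamma r\to\lambda<\infty$, then $k_n=rK_n^M(r\xi,r\eta)\to\lambda\K_\kappa(\lambda\xi,\lambda\eta)$ by \eqref{Kk}. Take $\varphi_n=\tilde\varphi_n=\Phi_n^U$ and $H_n=C$. This proves \eqref{fold}. With $\lambda=1$ and $\Phi=\xi^2/2$ it proves sufficiency in Theorem \ref{thm:main}, since $c_\tau=1/(\tau\delta)$. \qed

\subsection{Proof of Theorem \ref{thm:out}(c)}

The reduction to \eqref{loc} remains valid. If $\xi_0\notin J$, apply \eqref{lap} and Lemma \ref{lem:E}(c).

Let $\xi_0\in J$, and put $\Lambda=\rho_nr^{m-1}=nr^{\kappa+1}|\xi_0|^\kappa/P'(\xi_0)$. Then $1\ll\Lambda\ll N$. The function $\chi_n/\Lambda$ is bounded near $\xi_0$, and $\chi_n'(\xi_0)\sim\pi\Lambda P'(\xi_0)$. We must evaluate $\Lambda^{-1}\widetilde L_n(u,v)$ for $u,v=t+O(1/\Lambda)$.

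For $y\in[-1,1]$, let $\xi_y(u)$ and $C_y(u)$ be the critical point and critical value of $N(\Phi_n^U(\xi)-u\xi)+iy\chi_n(\xi)$. Then $C_y'(u)=-N\xi_y(u)$. Differentiating the critical point equation gives $N\partial_y\xi_y(u)=-i\pi\Lambda(1+o(1))$. Hence, uniformly in $y$,
\begin{equation}\label{Cy}
C_y(u)-C_y(v)=C_0(u)-C_0(v)+i\pi y\Lambda(u-v)+o(1).
\end{equation}
Write the main term in Lemma \ref{lem:E}(c) as
\[
\frac{\chi_n(\xi)-\chi_n(\eta)}{2\pi(\xi-\eta)}\int_{-1}^1e^{iy(\chi_n(\xi)-\chi_n(\eta))}\,dy,
\]
and apply \eqref{lap} for each $y$. By \eqref{Cy}, its contribution to $e^{C_0(v)-C_0(u)}\Lambda^{-1}\widetilde L_n(u,v)$ is
\[
\frac12\int_{-1}^1e^{i\pi y\Lambda(u-v)}\,dy+o(1)=\K^{\sin}(\Lambda u,\Lambda v)+o(1).
\]
The other four terms contribute $O(1/\Lambda)$, by \eqref{lap}, \eqref{Cy} and $C_{-1}=\overline{C_1}$. \qed

\section{Proof of necessity in Theorem \ref{thm:main}}\label{sec:nec}

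We first compare the growth of the limiting kernels. Let $\xi\to\infty$ along a ray in $\mathcal L\cap\C_+$. By \eqref{Psi} and \eqref{Kk},
\[
2\pi i(\xi-\bar\xi)\K_\kappa(\xi,\bar\xi)=\big([\Psi_\infty(\bar\xi)^{-1}\Psi_\infty(\xi)]_{21}+o(1)\big)e^{-2\Re\theta(\xi)}.
\]
The matrix entry is $-1$ for an interior point and $-\sin(\frac12\arg\xi)$ for an edge point. So the entire function $\K_\kappa$ has order at least $\kappa+1\ge3$. On the other hand, \eqref{dom} gives $|\mathcal G|\le Ce^{-c|\xi|^m-c|\eta|^m}$ on $\Sigma\times\Gamma$. So $\Kc$ is entire of order at most $m/(m-1)\le3/2$. A determinantal process with kernel $K$ determines $K(u,v)K(v,u)$. Therefore no dilation of the $\Kc$ process is the $\K_\kappa$ process.

Since $\K_\kappa$ is nonzero and positive semidefinite, the density $\rho(\xi)=\K_\kappa(\xi,\xi)$ is an entire function that is nonnegative on $\R$ and not identically zero. Note also that a process with a continuous density almost surely has no point at $0$.

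Suppose now that the eigenvalues of $(X-x_\tau^*)/\tau$, in the unit $\delta n^{-\gamma}$, converge to the $\K_\kappa$ process, but that \eqref{thr} fails. Along a subsequence, $n^{(m-2)\gamma}\delta\to s_1\in[0,\infty)$ and $n^{1-2/m}\delta\to s_2\in[0,\infty]$. In Case I, $s_1=s_2$.

\emph{Suppose $s_2<\infty$.} In the unit $n^{1/m-1}$ the eigenvalues converge to the $\Kc$ process. We may assume that the ratio $\delta n^{-\gamma}/n^{1/m-1}$ of the two units has a limit in $[0,\infty]$. A finite positive limit was excluded above. If the limit is $0$, the $\K_\kappa$ process is empty, because the $\Kc$ process has no point at $0$. This is false. If the limit is $\infty$, the $\Kc$ process is empty for the same reason. But the ratio is bounded in Case I, and the Airy and Pearcey processes are not empty.

\emph{Suppose $s_2=\infty$ and $s_1=0$.} Put $r=\delta^{1/(m-2)}$, so that $r=o(n^{-\gamma})$ and $nr^m\to\infty$. The quadratic or cubic equation $P(\omega)=t$ has a nonreal root for a suitable real $t$. By Theorem \ref{thm:out}(a), with probability tending to $1$ there is an eigenvalue within $(|t|+1)r^{m-1}=o(\delta n^{-\gamma})$ of $0$. So the $\K_\kappa$ process has a point at $0$, which is false.

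\emph{Suppose $s_2=\infty$ and $s_1>0$.} Apply Theorem \ref{thm:out}(b) with $r=n^{-\gamma}$ and $s=s_1$. Comparing densities gives $s_1\rho(\xi)=P'(\xi)\rho(P(\xi)/s_1)$ on $I$, and hence on $\R$. Since $P'<0$ on a half-line, $\rho$ vanishes there. Then $\rho\equiv0$, which is false. \qed

\section{Proof of Theorem \ref{thm:wig}}\label{sec:wig}

\begin{proposition}\label{prop:couple}
Let $\tau$ stay in a compact subset of $(0,\infty)$, let $x=x_n$ be bounded, and let $n^{-1+\varepsilon}\le\ell=\ell_n\le1$. The ordered eigenvalues $\lambda_i^H$ of $M+\sqrt\tau H$ and $\lambda_i^W$ of $M+\sqrt\tau W$ can be coupled so that, for every $R$,
\[
\max\big\{|\lambda_i^H-\lambda_i^W|:\ \min(|\lambda_i^H-x|,|\lambda_i^W-x|)\le R\ell\big\}=o_P(\ell).
\]
\end{proposition}

This transfers to $W$ every limit whose unit of length is at least $n^{-1+\varepsilon}$. The unit is at least of order $n^{-3/4}$ in Theorem \ref{thm:main} under \eqref{thr}, in Theorem \ref{thm:crit}, and in \eqref{fold}. It is at least of order $1/(nr)$ in \eqref{sine}. For $\tau\le\tc/2$, the unit in Theorem \ref{thm:main} is of order $n^{-\gamma}$, and Weyl's inequality suffices: in the coupling below, the two matrices differ in norm by $O_P(n^{-1/2+\varepsilon})$. Section \ref{sec:nec} uses only convergence in distribution, and only with $r\le n^{-\gamma}$, so it applies to $W$ too. It remains to prove the proposition.

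\subsection{Preliminaries: a weak local law}

Write $\langle\cdot\rangle=\frac1n\Tr$. For some constant $K$, with probability tending to $1$, we have $\|M\|\le K$ and $\langle M^2\rangle-\langle M\rangle^2\ge1/K$ \cite[Chapter 11]{PS}. We condition on a spectrum of $M$ with these properties. Let $B=\sqrt\tau H$ and $G(z)=(z-M-B)^{-1}$.

\begin{lemma}\label{lem:ll}
There are $c>0$ and a deterministic function $\mathfrak g$ such that, for large $n$, the following holds with probability at least $1-e^{-n^c}$. For all $z=x+iy$ with $\ell\le y\le1$,
\begin{equation}\label{ll}
\langle G(z)\rangle=\mathfrak g(z)+O(n^{-c}),\qquad\langle BG(z)\rangle=\tau\mathfrak g(z)^2+O(n^{-c}),\qquad\sqrt\tau|\mathfrak g(z)|\le1-c.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mu_M$ be the eigenvalue distribution of $M$, with Cauchy transform $\mathfrak g_0$. Let $\mathfrak g$ be the Cauchy transform of its free convolution with the semicircle law of variance $\tau'=\tau-n^{-\varepsilon/8}$. By \cite{Biane}, each $z\in\C_+$ equals $w+\tau'\mathfrak g_0(w)$ for a unique $w\in\C_+$, and then $\mathfrak g(z)=\mathfrak g_0(w)$.

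Put $\varphi(s)=1/(w-s)$. Taking imaginary parts gives $\tau'\int|\varphi|^2d\mu_M<1$. So $\mathfrak g$ is bounded, and $w$ is bounded when $z$ is. Then
\[
\int|\varphi|^2d\mu_M-|\mathfrak g|^2=\frac12\iint\frac{(s-s')^2\,d\mu_M(s)\,d\mu_M(s')}{|w-s|^2|w-s'|^2}\ge c,
\]
which proves the last bound in \eqref{ll}. Next, $\mathfrak g'=-\int\varphi^2d\mu_M/(1-\tau'\int\varphi^2d\mu_M)$, and the denominator has real part at least $2\tau'(\Im\mathfrak g)^2$. Hence $(\Im\mathfrak g)^3$ is Lipschitz, and $\Im\mathfrak g$ is $\frac13$-H\"older. The gradient estimate for harmonic functions gives $|\mathfrak g'(z)|\le C(\Im z)^{-2/3}$. So $\mathfrak g$ is $\frac13$-H\"older on $\C_+$, uniformly in $n$.

\emph{Step 2.} We use the method of characteristics \cite{HL,vSW}. Let $B_t$ be a Hermitian Brownian motion with $B_\tau=B$, and let $G_t$ be the resolvent of $M+B_t$. Solve $\dot z_t=\langle G_t(z_t)\rangle$ from $z_0=w$, stopping when $y_t=\Im z_t$ reaches $\ell/2$. By It\^o's formula, $dG_t(z_t)=G_t\,dB_t\,G_t$. So for $Q=1$ and $Q=M$, the process $\langle QG_t(z_t)\rangle$ is a martingale. Its quadratic variation is at most
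\[
\int\frac{\|G_tQG_t\|_{\rm HS}^2}{n^3}\,dt\le C\int\frac{-\dot y_t}{n^2y_t^3}\,dt\le Cn^{-2\varepsilon}.
\]
With probability at least $1-e^{-n^c}$, these martingales move by at most $e_n=n^{-\varepsilon/2}$, simultaneously for all $w$ in an $n^{-10}$-net of $\{|w|\le n^2,\ \Im w\ge\ell\}$.

Given $z=x+iy$, solve the equation backwards from $z_\tau=z$. This gives a starting point $w$ in the latter set. For two characteristics, the Cauchy--Schwarz inequality gives $|\frac d{dt}\log|z_t-z_t'||\le-\frac12\frac d{dt}\log(y_ty_t')$. So the characteristic from the nearest net point stays within $O(n^{-7})$ of $z_t$, and is never stopped. Consequently
\begin{equation}\label{char}
\langle G(z)\rangle=\mathfrak g_0(w)+O(e_n),\quad z=w+\tau\mathfrak g_0(w)+O(e_n),\quad\langle MG(z)\rangle=w\mathfrak g_0(w)-1+O(e_n).
\end{equation}

\emph{Step 3.} Call $y$ good if $y+|\Im\langle G(x+iy)\rangle|\ge n^{-\varepsilon/4}$. For good $y$, \eqref{char} shows that $z'=w+\tau'\mathfrak g_0(w)$ has $\Im z'\ge n^{-3\varepsilon/8}-O(e_n)>0$. Then $\mathfrak g_0(w)=\mathfrak g(z')$ and $z'=z+O(n^{-\varepsilon/8})$. The first estimate in \eqref{ll} follows by H\"older continuity.

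If $y$ is not good, let $y_1\le n^{-\varepsilon/4}$ be the first good value above it. Between $y$ and $y_1$ we have $|\partial_y\langle G\rangle|\le|\Im\langle G\rangle|/y\le n^{-\varepsilon/4}/y$. So $\langle G\rangle$ changes by at most $n^{-\varepsilon/4}\log n$, and $\mathfrak g$ by $O(n^{-\varepsilon/12})$. Thus the first estimate holds for all $y$. The second follows from it, \eqref{char}, and $\langle BG\rangle=z\langle G\rangle-1-\langle MG\rangle$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:couple}}

By unitary invariance of $M$, we may take $B=\sqrt\tau\operatorname{diag}(h_1,\dots,h_n)$, where the $h_j$ are the ordered eigenvalues of $H$. We may likewise replace $\sqrt\tau W$ by $B+D$, where $D=\sqrt\tau\operatorname{diag}(w_j-h_j)$. The matrix $M$ is the same in both sums, and its eigenvectors are Haar distributed. This is the coupling. Both $H$ and $W$ satisfy Assumption \ref{ass:W}, so $\Tr D^2=o_P(\ell)$.

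Let $\E_0$ denote expectation over the eigenvectors of $M$. With probability tending to $1$, the $h_j$ satisfy $\max|h_j|\le2+o(1)$ and the conditional probability that \eqref{ll} fails is at most $n^{-10}$. Fix such $h_j$. We claim that
\begin{equation}\label{deloc}
\Theta:=\max_j\sup_{\ell\le y\le1}|\E_0G_{jj}(x+iy)|\le C.
\end{equation}
As in \cite{PV}, differentiating the invariance of $M$ gives $\E_0\,G[Q,M]G=0$ for every fixed matrix $Q$. Equivalently, $\E_0\,G[Q,B]G=\E_0[Q,G]$. Let $Q$ be the matrix unit at $(k,j)$, and take the $(k,j)$ entry:
\[
\sqrt\tau(h_j-h_k)\,\E_0G_{kk}G_{jj}=\E_0(G_{jj}-G_{kk}).
\]
Averaging over $k$ gives $\E_0[(1+\langle BG\rangle-\sqrt\tau h_j\langle G\rangle)G_{jj}]=\E_0\langle G\rangle$. By \eqref{ll} and $\|G\|\le n$,
\[
(1-\sqrt\tau h_j\mathfrak g+\tau\mathfrak g^2)\,\E_0G_{jj}=O(1)+O(n^{-c})\,\E_0|G_{jj}|.
\]
Writing $h_j=2\cos\vartheta+o(1)$, the factor on the left is $(1-e^{i\vartheta}\sqrt\tau\mathfrak g)(1-e^{-i\vartheta}\sqrt\tau\mathfrak g)+o(1)$. It is bounded away from $0$. Since $|\partial_yG_{jj}|\le-\Im G_{jj}/y$ and $|G_{jj}(x+i)|\le1$, we have $\E_0|G_{jj}|\le1+\Theta\log n$. Hence $\Theta\le C+Cn^{-c}\Theta\log n$, and \eqref{deloc} follows.

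Now take $z=x+i\ell$. By \eqref{deloc},
\[
\E_0\|DG\|_{\rm HS}^2=\ell^{-1}\sum_jD_{jj}^2\,|\Im\E_0G_{jj}|\le C\ell^{-1}\Tr D^2,
\]
so $\|DG\|=o_P(1)$. Let $0\le t\le1$, and let $\psi$ be a unit eigenvector of $M+B+tD$ whose eigenvalue satisfies $|\lambda-x|\le(R+1)\ell$. Then $\psi=G((z-\lambda)\psi+tD\psi)$, and therefore
\[
\|D\psi\|\le\|DG\|\big((R+2)\ell+\|D\psi\|\big).
\]
Thus $\|D\psi\|=o_P(\ell)$, uniformly in $t$ and $\psi$. The ordered eigenvalues are Lipschitz in $t$, with derivative $\psi^*D\psi$ almost everywhere. So they move at speed $o_P(\ell)$ while they are within $(R+1)\ell$ of $x$. This proves the proposition, and with it Theorem \ref{thm:wig}. \qed

\section{Proof of Theorem \ref{thm:bb}}\label{sec:bb}

\subsection{Proof of part (a)}

By conditioning and passing to subsequences, we may assume that the initial points are deterministic. Put $t_k=1/(x_j-x_k)$ for $k\neq j$. By \eqref{DBM},
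\[
d(x_j-x_k)=\sigma(dB_j-dB_k)+\frac1n\Big(2t_k-\sum_{i\ne j,k}\frac{t_i^2}{t_k-t_i}\Big)d\tau.
\]
Apply It\^o's formula to $S_l=\frac1n\sum_kt_k^l$, and symmetrize the double sum in $i$ and $k$. This gives
\begin{equation}\label{Ito}
dS_l=\Big(\frac l2\sum_{i=2}^lS_iS_{l+2-i}+\frac{c_l}nS_{l+2}\Big)d\tau-l\sigma S_{l+1}\,dB_j+\frac{l\sigma}n\sum_{k\ne j}t_k^{l+1}dB_k,
\end{equation}
with constants $c_l$ that depend only on $l$ and $\beta$.

By hypothesis, $e_n:=S_4(0)/n\le S_2(0)\max_kt_k(0)^2/n\to0$. Fix $\tau_1<\tau_*$. Let $\hat\tau$ be the first time at which $S_2\ge2/(\tau_*-\tau_1)$ or $S_4/n\ge\sqrt{e_n}$, capped at $\tau_1$. Before $\hat\tau$,
\[
S_3^2\le S_2S_4\le CS_4,\qquad S_6/n\le S_4\sqrt{S_4/n}\le S_4.
\]
So the drift of $S_4$ is at most $CS_4$, and $e^{-C\tau}S_4$ stopped at $\hat\tau$ is a nonnegative supermartingale. Hence $S_4/n$ reaches $\sqrt{e_n}$ by time $\hat\tau$ with probability $O(\sqrt{e_n})$.

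Before $\hat\tau$, the drift of $S_2$ is $S_2^2+O(\sqrt{e_n})$ and its quadratic variation is $O(\sqrt{e_n})$. By Gronwall's inequality, $S_2(\tau)=1/(\tau_*-\tau)+o_P(1)$ uniformly on $[0,\hat\tau]$. It follows that $\hat\tau=\tau_1$ with probability tending to $1$.

Finally take $l=1$ in \eqref{Ito}. The drift is $O(\sigma e_n^{1/4})$, and the last term has quadratic variation $O(\sigma^2\sqrt{e_n})$. Thus
\[
S_1(\tau)=S_1(0)-\sigma\int_0^\tau\frac{dB_j(t)}{\tau_*-t}+o_P(\sigma).
\]
Inserting this in $dx_j=\sigma\,dB_j+S_1\,d\tau$ gives \eqref{bb}. \qed

\subsection{Proofs of parts (b) and (c)}

Here $x_k$ stands for $x_k(0)$. For (b), write $r=r_n$. On the event $|x_j|\le Rr$, and for $|x_k|\ge Ar$ with $A\ge2R$,
\[
\frac1{(x_j-x_k)^2}=\frac{1+O(1/A)}{x_k^2+r^2},\qquad\frac1{x_j-x_k}=\frac{-x_k-x_j+O(r/A)}{x_k^2+r^2}.
\]
There are $O_P(1)$ other points, and the reciprocals of their mutual distances are $O_P(1/r)$. Their contributions to the corresponding averages are $O_P(1/(nr^2))=o_P(1)$ and $o_P(r)$. Letting $A\to\infty$ gives $S_2(0)=1/\tau_*+o_P(1)$ and $S_1(0)=v_n-x_j/\tau_*+o_P(r)$. Now apply (a).

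For (c), let $\xi_k=n^\gamma x_k$. By \eqref{Kk}, the number of $\xi_k$ in a bounded interval and the reciprocals of their mutual distances are $O_P(1)$. Since $\gamma<1/2$, it suffices to prove
\begin{equation}\label{S12}
S_1(0)=\tfrac12V'(x_j)+O_P(n^{\gamma-1}),\qquad S_2(0)=-\tfrac12V''(x_j)+O_P(n^{2\gamma-1}).
\end{equation}
Define
\[
\Delta_n(\eta)=\sum_k\frac1{\eta-\xi_k}-\frac{n^{1-\gamma}}2V'(n^{-\gamma}\eta).
\]
By orthogonality, $\int\frac{\KP(w,s)}{w-s}ds=\int\frac{\KP(s,s)}{w-s}ds$. So $\E\Delta_n(\eta)$ is the $\xi$-derivative, at $\xi=\eta$, of the function in Lemma \ref{lem:E}(b). It is therefore bounded on bounded sets.

Let $\Pi$ be the projection with kernel $K_n^M$, and let $\varphi$ be multiplication by $(\eta-n^\gamma s)^{-1}$. The variance of $\Delta_n(\eta)$ is $\|(1-\Pi)\varphi\Pi\|_{\rm HS}^2$. This operator has rank at most one, by polynomial division. So the variance is at most $|\Im\eta|^{-2}$; compare \cite{BD}.

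Let $\tilde\Delta_n$ be $\Delta_n$ without the terms with $|\xi_k|\le2R$. On the circle $|\eta|=2R$ we have $\E|\tilde\Delta_n(\eta)|\le C/|\Im\eta|$ and $|\eta^2-4R^2|=4R|\Im\eta|$. Cauchy's formula for $(\eta^2-4R^2)\tilde\Delta_n(\eta)$ shows that $\tilde\Delta_n$ and $\tilde\Delta_n'$ are $O_P(1)$ uniformly on $|\eta|\le R$. Evaluating them at $\xi_j$ gives \eqref{S12}. \qed

\appendix
\section{Riemann--Hilbert asymptotics and proof of Lemma \ref{lem:E}}\label{app}

Let $Y_n$ solve the standard Riemann--Hilbert problem for the degree $n$ orthogonal polynomial with weight $e^{-nV}$. By the Christoffel--Darboux formula,
\[
E_n(z,w)=[Y_n(z)^{-1}Y_n(w)]_{22}\,e^{-n(T(z)-T(w))},\qquad K_n^M(z,w)=\frac{[Y_n(w)^{-1}Y_n(z)]_{21}}{2\pi i(z-w)}\,e^{-\frac n2(V(z)+V(w))}.
\]
Let $g(z)=\int\log(z-s)\,d\mu_0(s)$, so that $g_++g_-=V+\ell_V$ on the support for a constant $\ell_V$. Put $Z_n=e^{-n\ell_V\sigma_3/2}Y_ne^{-n(g-\ell_V/2)\sigma_3}$. Let $\nu=0$ for an interior point and $\nu=\frac14$ for an edge point. We use the following outcome of the steepest descent analysis in \cite[Section 5]{DKMVZ}, which is summarized in \cite[Appendix B]{CKLW}.

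\begin{proposition}[\cite{DKMVZ}]\label{prop:RH}
There is $\varrho_1>0$ such that, for large $n$, the matrix $Z_n$ is uniformly bounded on $\{|z|\ge\varrho_1,\ |\Im z|\ge|z|/4\}$, and for nonreal $z$ with $|z|<2\varrho_1$,
\begin{equation}\label{par}
Y_n(z)=e^{n\ell_V\sigma_3/2}A_n(z)\,n^{\nu\gamma\sigma_3}\,\Psi(n^\gamma\zeta(z))\,e^{nV(z)\sigma_3/2}.
\end{equation}
Here $A_n$ is analytic in $|z|<2\varrho_1$, is bounded uniformly in $n$, and has determinant $1$.
\end{proposition}

In the notation of those papers, and up to constant factors and a dilation, $\Psi$ is $\hat M_pe^{-\theta\sigma_3}$ outside the lenses. At an interior point, $A_n$ is the continuation of $RM^{(\infty)}e^{n\hat c\sigma_3/2}$ from $\C_+$. At an edge point it is $RLn^{-\gamma\sigma_3/4}$.

\begin{proof}[Proof of Lemma \ref{lem:E}]
For $|z|,|w|\le\varrho_1$, Cauchy's estimate gives $A_n(z)^{-1}A_n(w)=1+O(z-w)$. Hence
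\begin{equation}\label{AA}
n^{-\nu\gamma\sigma_3}A_n(z)^{-1}A_n(w)n^{\nu\gamma\sigma_3}=1+O(n^{\gamma/2}|z-w|).
\end{equation}
Together with \eqref{par}, this proves (b).

For (a), note that $|E_n(z,w)|=|[Z_n(z)^{-1}Z_n(w)]_{22}|\,e^{n\Re(f(z)-f(w))}$. Put $t=1+n^\gamma|z|+n^\gamma|w|$. By \eqref{f} and \eqref{par}, in the disc $Z_n$ equals $A_nn^{\nu\gamma\sigma_3}(\Psi e^{\theta\sigma_3})(n^\gamma\zeta)$ times a diagonal unitary matrix. By \eqref{Psi}, $\|\Psi(\xi)e^{\theta(\xi)\sigma_3}\|\le C(1+|\xi|)^{1/4}$. All these matrices have determinant $1$, so their inverses obey the same bounds.

If $|z|,|w|\le\varrho_1$, then \eqref{AA} is $O(t^{1/2})$, and $Z_n(z)^{-1}Z_n(w)=O(t)$. Otherwise $t\ge\varrho_1n^\gamma$, and the same bound follows from $Z_n=O(n^{\gamma/2})$ on $\Omega$.

For (c), let $\mathbf y(\xi)$ be the first column of $A_n(r\xi)n^{\nu\gamma\sigma_3}\Psi(n^\gamma\zeta(r\xi))$. Then
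\begin{equation}\label{det}
rK_n^M(r\xi,r\eta)=\frac{\det(\mathbf y(\eta),\mathbf y(\xi))}{2\pi i(\xi-\eta)}.
\end{equation}
Suppose $\xi_0\in J$. Define $\hat\Psi=\Psi\mat10{-1}1e^{\theta\sigma_3}$ in $\mathcal L\cap\C_+$. By the jump relation, its continuation to $\mathcal L\cap\C_-$ is $\Psi\mat1011e^{\theta\sigma_3}\mat01{-1}0$. So \eqref{Psi} gives $\hat\Psi(\xi)=|\xi|^{-\nu\sigma_3}O(1)$ as $\xi\to\infty$ in $\mathcal L$. Since $\theta_+(n^\gamma\zeta(r\xi))=i\chi_n(\xi)$, near $\xi_0$ we obtain
\[
\mathbf y(\xi)=\mathcal N(\xi)\binom{e^{-i\chi_n(\xi)}}{e^{i\chi_n(\xi)}},\qquad\mathcal N(\xi)=A_n(r\xi)\,r^{-\nu\sigma_3}O(1),
\]
where $\mathcal N$ is analytic with determinant $1$. As $A_n(r\eta)^{-1}A_n(r\xi)=1+O(r)$, the matrix $\mathcal N(\eta)^{-1}\mathcal N(\xi)$ is uniformly bounded. In a smaller neighborhood it therefore equals the identity plus $\xi-\eta$ times a uniformly bounded analytic matrix. Inserting this in \eqref{det} gives the stated formula.

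If $\xi_0\notin J$, the same argument applies with $\hat\Psi=\Psi e^{\theta\sigma_3}\mat1{\mp\frac12e^{-2\theta}}01$ in $\C_\pm$, which is analytic across the positive axis. Now $\mathbf y(\xi)=e^{-\theta(n^\gamma\zeta(r\xi))}\mathcal N(\xi)\binom10$, and the exponential factor tends to $0$ uniformly near $\xi_0$. So \eqref{det} tends to $0$.
\end{proof}

\end{document}
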